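\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{AHP}{AH-Pairs}
\newtheorem*{SAHP}{Strong AH-Pairs}
\newtheorem*{MT}{Montgomery's Theorem (MT)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Pair densities under the Alternative Hypothesis]{A Short Proof of the
Pair Density Relations under the Alternative Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025, Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh showed, on the
Riemann Hypothesis and the Alternative Hypothesis, that the density of pairs of
zeta zeros at $k/2$ times the average spacing is determined by the density for
$k=0$. We give a one-page proof. Any weak limit of Montgomery's function
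$F(\alpha)$ is a positive measure of period $2$, which is known apart from its
mass at one point of the period, and the densities are its Fourier
coefficients. Apart from the Riemann--von Mangoldt formula, the only arithmetic
input is Montgomery's theorem in its original range $|\alpha|<1$. Their
theorems on essential simplicity and on the shape of $F$ then follow in a
paragraph each.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Alternative Hypothesis (AH) asserts that nearby zeros of the Riemann
zeta-function differ by nearly an integer multiple of half the average spacing.
It grew out of Heath-Brown's study of Landau--Siegel zeros, and it serves as a
test of how much the known correlation results say about the zeros; see
\cite{FG08,Bal16,LR20}. Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh
\cite{BGST} determined how often each multiple must occur, in terms of the
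frequency of coincident or nearly coincident zeros. The purpose of this note is
to give a simpler proof of their theorem. We state the results here, and in
Section~\ref{sec2} we describe the method and compare it with earlier work.

Throughout we assume the Riemann Hypothesis (RH), and $\gamma,\gamma'$ run over
the positive ordinates of the zeros, with multiplicity. The Riemann--von
Mangoldt formula is
\begin{equation}\label{N}
N(T):=\sum_{0<\gamma\le T}1=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T).
\end{equation}
We measure the difference of a pair in units of the average spacing by
\[
t=t(\gamma,\gamma'):=\frac{\gamma-\gamma'}{2\pi}\log T .
\]
The form of AH used in \cite{BGST} is the following.

\begin{AHP}
For each fixed $M>0$, every pair with $T/\log^2T<\gamma,\gamma'\le T$ and
$|t|\le M$ satisfies
\begin{equation}\label{AH}
t=\frac j2+O\big((|j|+1)R(T)\big)\qquad\text{for some } j\in\Z,
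\end{equation}
where $R(T)$ is positive and decreases to $0$ as $T\to\infty$.
\end{AHP}

Fix $0<\delta\le 1/2$. For $k\in\Z$ put
\[
B_{k/2}:=\Big\{(\gamma,\gamma'):\ \frac{T}{\log^2T}<\gamma,\gamma'\le T,\quad
\frac{k-\delta}{2}<t\le\frac{k+\delta}{2}\Big\},
\qquad
P_{k/2}:=\frac{|B_{k/2}|}{\frac{T}{2\pi}\log T}.
\]
(The definition in \cite{BGST} also requires $|t|\le M$, with $M$ arbitrarily
large. This is automatic once $M\ge |k|/2+1/4$.) The main theorem is as
follows.

\begin{theorem}[{\cite[Theorem 1]{BGST}}]\label{thm1}
Assume RH and AH-Pairs. Then, as $T\to\infty$,
\begin{equation}\label{thm1a}
1+o(1)\le P_0\le\frac32-\frac{2}{\pi^2}+o(1),
\end{equation}
and for each fixed integer $k\ne0$,
\begin{equation}\label{thm1b}
P_{k/2}=
\begin{cases}
P_0-\dfrac12+o(1), & k \text{ even},\\[2mm]
\dfrac32-\dfrac{2}{\pi^2k^2}-P_0+o(1), & k\text{ odd}.
\end{cases}
\end{equation}
\end{theorem}

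\begin{remark}
In \cite{BGST}, \eqref{thm1b} is written with the sign $\sim$. For $|k|\ge2$
the right side is at least $16/(9\pi^2)+o(1)$ by \eqref{thm1a}, so the two
forms are equivalent. For $k=\pm1$ the possibility that the right side tends to
$0$ is left open there (see \cite[Corollary 3]{BGST}), and the relation proved
is $P_0+P_{1/2}\sim 3/2-2/\pi^2$, which is again \eqref{thm1b}.
\end{remark}

A stronger hypothesis determines $P_0$ itself, and so makes the zeros
essentially simple.

\begin{SAHP}
For each fixed $\mathcal M>0$, every pair with $T/\log^2T<\gamma,\gamma'\le T$
and $|\gamma-\gamma'|\le\mathcal M$ satisfies \eqref{AH}, where now
$R(T)\log T\to0$.
\end{SAHP}

\begin{theorem}[{\cite[Theorem 2]{BGST}}]\label{thm2}
Assume RH and Strong AH-Pairs. Then $P_0\to1$ as $T\to\infty$.
\end{theorem}

As in \cite{BGST}, the arithmetic enters through Montgomery's function
\[
F(\alpha):=\Big(\frac{T}{2\pi}\log T\Big)^{-1}
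\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}w(\gamma-\gamma'),
\qquad w(u):=\frac{4}{4+u^2}.
\]
This function is even. It is also well known to be nonnegative, since the
double sum equals
$\int_\R e^{-2|v|}\,\big|\sum_{0<\gamma\le T}T^{i\alpha\gamma}e^{i\gamma v}\big|^2\,dv$.

\begin{MT}[\cite{Mon73}]
Assume RH and fix $\varepsilon>0$. As $T\to\infty$, uniformly for
$|\alpha|\le1-\varepsilon$,
\begin{equation}\label{MTeq}
F(\alpha)=(1+o(1))\,T^{-2|\alpha|}\log T+|\alpha|+o(1).
\end{equation}
\end{MT}

\begin{remark}\label{endpoint}
Goldston and Montgomery \cite{GM87} later showed that \eqref{MTeq} holds
uniformly for $|\alpha|\le1$. This refinement is used in \cite{BGST} to prove
Theorem~\ref{thm1}. Here it is needed only for Theorem~\ref{thm2} and
Remark~\ref{onesided}.
\end{remark}

\section{Detailed Description of the Method}\label{sec2}

Write $e(x)=e^{2\pi ix}$ and
$\widehat g(t)=\int_\R g(\alpha)e(-t\alpha)\,d\alpha$. Let $\mu_T$ be the
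positive measure on $\R$ to which each pair $0<\gamma,\gamma'\le T$ contributes
the mass $(\frac{T}{2\pi}\log T)^{-1}w(\gamma-\gamma')$ at the point
$t(\gamma,\gamma')$. Then $F(\alpha)=\int e(-\alpha t)\,d\mu_T(t)$, so
\begin{equation}\label{dual}
\int_\R F(\alpha)g(\alpha)\,d\alpha=\int_\R\widehat g\,d\mu_T
\qquad\text{for } g\in L^1(\R).
\end{equation}
The function $T^{-2|\alpha|}\log T$ has integral $1$ and concentrates at $0$.
Hence MT gives
\begin{equation}\label{weakMT}
\int_\R F(\alpha)g(\alpha)\,d\alpha\longrightarrow
g(0)+\int_{-1}^1|\alpha|g(\alpha)\,d\alpha
\end{equation}
for every continuous $g$ with compact support in the open interval $(-1,1)$.

We cut the $t$-axis into the cells
$I_k:=(\frac k2-\frac14,\frac k2+\frac14]$, $k\in\Z$. Our one lemma says that
the cells have bounded mass, and that on AH-Pairs the mass of each cell
collects at its centre.

\begin{lem}\label{cells}
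Assume RH.
\begin{enumerate}
\item[(i)] There is a $T_0$ such that $\mu_T(I_k)\le4$ for all $T\ge T_0$ and
all $k\in\Z$.
\item[(ii)] Assume also AH-Pairs. For each fixed $k$ and each continuous
function $f$ on $\R$,
\[
\int_{I_k}f\,d\mu_T=f(k/2)P_{k/2}+o(1)\qquad (T\to\infty).
\]
\end{enumerate}
\end{lem}

The lemma lets us pass to the limit $T\to\infty$, along a subsequence, before
we compute anything. In the limit $\mu_T$ lives on $\frac12\Z$, so $F$ becomes
a positive measure with period exactly $2$. By \eqref{weakMT} we know this
measure on $(-1,1)$, which is a full period with one point removed. The only
unknown is therefore the mass $c\ge0$ at that point, and Theorem~\ref{thm1} is
read off from the Fourier coefficients. The term $(-1)^kc$ in these
coefficients accounts for the split into even and odd $k$.

The proof in \cite{BGST} instead builds, for each $k$, a test function
supported on $[-1,1]$ whose Fourier transform vanishes on $\frac12\Z$ except at
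$0$ and $\pm k/2$. This transform is computed and estimated, and the sum over
pairs is truncated by a dyadic decomposition. Two results from \cite{GM87} are
used along the way: the endpoint refinement of Remark~\ref{endpoint}, and an
upper bound for the number of pairs with $|\gamma-\gamma'|\le h$
\cite[Lemma 9]{GM87}. The proof below needs neither result, and it has no
family of kernels and no truncation parameter. It uses one textbook fact, the
Riesz representation theorem in the following form: \emph{a distribution that
is nonnegative on nonnegative test functions is given by a unique positive
Radon measure} \cite[Theorem 2.1.7]{Hor}. Being a limiting argument, it gives
no rate of convergence; none is asserted in Theorem~\ref{thm1}.

The ingredients have earlier sources. That AH makes $F$ periodic goes back to
Heath-Brown (see \cite[Section 5]{BGST}). It is discussed by Farmer and Gonek
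\cite[Section 2.1]{FG08}, who record the density $\frac12-\frac2{\pi^2}$ of the
case $c=0$, and it was developed by Baluyot \cite{Bal16}. The possible mass at
the odd integers was found in \cite{BGST}, where Corollary~5 evaluates it from
the mean of a smoothed form of $F$ over a period. Counting close pairs with
Fej\'er's kernel, as we do in Lemma~\ref{cells}(i), is a device of Montgomery
\cite{Mon73}. Lagarias and Rodgers \cite[Section 2]{LR21} use a partition of
unity, as we do, to recover correlations on a lattice when their Fourier
transform is known on more than a period. Averaged forms of \eqref{thm1b} are
studied without RH, by a different method, in \cite{GLSS}. The contribution of
this note is to take the limit first, which turns the periodicity into a short
and complete proof of Theorem~\ref{thm1}.

The same argument describes $F$ on the whole line, a result which receives a
separate proof in \cite[Sections 5--7]{BGST}. Let $s(\alpha)$ be the distance
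from $\alpha$ to the nearest even integer.

\begin{theorem}[{cf.\ \cite[Theorem 3]{BGST}}]\label{thm3}
Assume RH and AH-Pairs. If $g$ is Riemann integrable, has compact support, and
is continuous at every integer, then as $T\to\infty$,
\[
\int_\R F(\alpha)g(\alpha)\,d\alpha=\int_\R s(\alpha)g(\alpha)\,d\alpha
+\sum_{n\ \mathrm{even}}g(n)+2(P_0-1)\sum_{n\ \mathrm{odd}}g(n)+o(1).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{proof}[Proof of Lemma \ref{cells}]
(i) Let $\Delta(\alpha)=\max(1-2|\alpha|,0)$. Its transform
$\widehat\Delta(t)=\frac12\big(\frac{\sin(\pi t/2)}{\pi t/2}\big)^2$ is
nonnegative, and is at least $1/3$ for $|t|\le1/4$. By \eqref{dual} and
$F\ge0$,
\[
\frac13\,\mu_T(I_k)\le\int_\R\widehat\Delta(t-k/2)\,d\mu_T(t)
=\int_\R F(\alpha)\Delta(\alpha)e(k\alpha/2)\,d\alpha
\le\int_\R F(\alpha)\Delta(\alpha)\,d\alpha .
\]
The last integral does not depend on $k$, and it tends to $13/12$ by
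\eqref{weakMT}.

(ii) By \eqref{N} there are $O(T/\log T)$ ordinates $\gamma\le T/\log^2T$, and
each unit interval contains $O(\log T)$ ordinates $\gamma'\le T$, so that
$\sum_{\gamma'\le T}w(\gamma-\gamma')\ll\log T$. Hence
\begin{equation}\label{low}
\text{the pairs with $\min(\gamma,\gamma')\le T/\log^2T$ have total
$\mu_T$-mass $O(1/\log T)$.}
\end{equation}
Every other pair with $t\in I_k$ satisfies \eqref{AH}. For large $T$ the error
term in \eqref{AH} is at most $(|j|+1)/4$ in size, which forces
$|j|\le4|t|+1$. Thus
\begin{equation}\label{near}
|t-j/2|\ll(|t|+1)R(T).
\end{equation}
Since $t\in I_k$, for large $T$ we have $j=k$ and $t=k/2+o(1)$, uniformly over
these pairs. They are therefore exactly the pairs in $B_{k/2}$, and each has
$f(t)w(\gamma-\gamma')=f(k/2)+o(1)$. So
\[
\int_{I_k}f\,d\mu_T=\big(f(k/2)+o(1)\big)P_{k/2}+o(1).
\]
The case $f=1$ and part (i) give $P_{k/2}\le4+o(1)$, and (ii) follows.
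\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $0\le P_{k/2}\le4+o(1)$ for each $k$. By the diagonal argument, every
sequence $T\to\infty$ has a subsequence along which each $P_{k/2}$ tends to a
limit $p_{k/2}\in[0,4]$. It suffices to show that any such limits satisfy
\eqref{thm1a} and \eqref{thm1b} with no error terms. Let $T\to\infty$ along
such a subsequence.

Let $g\in C_c^\infty(\R)$. By \eqref{dual} and Lemma~\ref{cells}(ii),
\begin{equation}\label{limit}
\int_\R F(\alpha)g(\alpha)\,d\alpha
=\sum_{j\in\Z}\int_{I_j}\widehat g\,d\mu_T
\longrightarrow\sum_{j\in\Z}p_{j/2}\,\widehat g(j/2).
\end{equation}
The limit may be taken term by term because, by Lemma~\ref{cells}(i), the $j$th
term is bounded by $4\sup_{I_j}|\widehat g|\ll_g(1+j^2)^{-1}$.

Since $F\ge0$, the right side of \eqref{limit} is nonnegative whenever
$g\ge0$. It therefore equals $\int g\,d\nu$ for a unique positive measure
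$\nu$. Replacing $g(\alpha)$ by $g(\alpha+2)$ does not change
$\widehat g(j/2)$, so $\nu$ has period $2$. By \eqref{weakMT}, the restriction
of $\nu$ to $(-1,1)$ is $|\alpha|\,d\alpha$ together with a unit mass at $0$.
Put $c:=\nu(\{1\})\ge0$.

Now choose $\varphi\in C_c^\infty(\R)$ with
$\sum_{n\in\Z}\varphi(\alpha+2n)=1$, for instance the indicator of $(-1,1]$
convolved with a smooth bump of integral $1$. Integrating a $2$-periodic
function or measure against $\varphi$ gives its integral over $(-1,1]$. Thus
for $g(\alpha)=\varphi(\alpha)e(k\alpha/2)$ we have $\widehat g(j/2)=2$ if
$j=k$ and $\widehat g(j/2)=0$ otherwise, and
\[
2p_{k/2}=\int_\R g\,d\nu=\int_{(-1,1]}e(k\alpha/2)\,d\nu(\alpha)
=1+\int_{-1}^1|\alpha|\cos(\pi k\alpha)\,d\alpha+(-1)^kc .
\]
The last integral is $1$ for $k=0$, is $0$ for other even $k$, and is
$-4/(\pi^2k^2)$ for odd $k$. Hence
\begin{equation}\label{answer}
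p_0=1+\frac c2,\qquad
p_{k/2}=
\begin{cases}
\dfrac12+\dfrac c2, & k\ne0\text{ even},\\[2mm]
\dfrac12-\dfrac{2}{\pi^2k^2}-\dfrac c2, & k\text{ odd}.
\end{cases}
\end{equation}
Eliminating $c$ gives \eqref{thm1b}. The two inequalities in \eqref{thm1a} are
the statements $c\ge0$ and $p_{1/2}\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}
As in \cite{BGST}, we use the kernel $S(t)=\sin(2\pi t)/(2\pi t)$. By
\eqref{dual} and Remark~\ref{endpoint},
\[
\int_\R S\,d\mu_T=\frac12\int_{-1}^1F(\alpha)\,d\alpha=1+o(1).
\]
Strong AH-Pairs implies AH-Pairs, so the cell $I_0$ contributes $P_0+o(1)$ to
the left side by Lemma~\ref{cells}(ii). Outside $I_0$ we have $|t|\ge1/4$, and
we may discard the pairs in \eqref{low}. A remaining pair with
$|\gamma-\gamma'|\le\mathcal M$ satisfies \eqref{AH}, hence \eqref{near}, and
so has $S(t)\ll R(T)$. A pair with $|\gamma-\gamma'|>\mathcal M$ has
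$|S(t)|\le1/(\mathcal M\log T)$. The total mass of $\mu_T$ is
$F(0)\sim\log T$, and therefore
\[
|P_0-1|\le O\big(R(T)\log T\big)+\frac1{\mathcal M}+o(1).
\]
Let $T\to\infty$ and then $\mathcal M\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}
We may take $g$ real, and it again suffices to argue along a subsequence as in
Section~\ref{sec3}. The measure $\nu$ found there consists of
$s(\alpha)\,d\alpha$, a unit mass at each even integer, and a mass $c$ at each
odd integer, where $c=2(p_0-1)$ by \eqref{answer}. So we must show that
$\int Fg\,d\alpha\to\int g\,d\nu$. The function $g$ is bounded, compactly
supported and continuous $\nu$-almost everywhere. Hence for each
$\varepsilon>0$ there are $g_\pm\in C_c^\infty(\R)$ with $g_-\le g\le g_+$ and
$\int(g_+-g_-)\,d\nu<\varepsilon$. Since $F\ge0$, the claim follows on applying
\eqref{limit} to $g_-$ and $g_+$.
\end{proof}

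\begin{remark}\label{onesided}
The statement in \cite{BGST} also allows the range of integration to end at $0$
or $\pm1$. To cover this case, replace continuity at these three points by the
existence of the limits $g(0^\pm)$, $g(1^+)$ and $g((-1)^-)$.
Theorem~\ref{thm3} then holds with $g(0)$, $g(1)$, $g(-1)$ replaced by
$\frac12(g(0^+)+g(0^-))$, $g(1^+)$, $g((-1)^-)$. Indeed, write $g=g_1+g_2$,
where $g_1$ is continuous at every integer and $g_2$ vanishes outside $[-1,1]$.
Apply Theorem~\ref{thm3} to $g_1$ and Remark~\ref{endpoint} to $g_2$.
\end{remark}

\end{document}
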